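\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\Br}{\mathcal{B}r}
\begin{document}

\title{Decay and production of the strange double charm pentaquark
from coupled-channel unitarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay and production of the isovector $J^P=1/2^-$ pentaquark $P_{ccs}^{++}$, with the $\Xi_{cc}\bar K\leftrightarrow\Omega_{cc}\pi$ transition summed to all orders and fixed by chiral symmetry and lattice data. At a mass of 4.20 GeV, unitarity confines $\Gamma(\Xi_{cc}\bar K)/\Gamma(\Omega_{cc}\pi)$ to the range $0.47$--$2.1$ for any internal structure. A flavor sextet gives $0.54$, against the QCD sum rule value $3.3$. In $\Xi_{bc}^+\to D^-\Omega_{cc}^+\pi^+$ we find a $D_{s1}^*(2700)$ triangle singularity 6 MeV from the $\Xi_{cc}\bar K$ threshold. It generates a narrow peak at 4.12 GeV even without a pentaquark pole. Normalizing to a measured $B$ decay, we estimate a branching ratio of $3\times10^{-5}$ within about 0.1 GeV of the peak, thirty times the pentaquark signal predicted earlier in this final state. The rate is at least $1.8\times10^{-5}$ for any cutoff, $5.9\times10^{-6}$ for any complex counterterm of the loop, and $6.6\times10^{-7}$ when all leading short-distance amplitudes are left free.
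\end{abstract}
\maketitle

\section{Introduction}

The hidden-charm pentaquarks~\cite{Pc} and the tetraquark $T_{cc}^+$~\cite{Tcc} have made pentaquarks with two charm quarks a natural target for experiment. With the observation of $\Xi_{cc}^+$ and $\Omega_{cc}^+$~\cite{Xicc,Omegacc}, all three weakly decaying double charm baryons are available as decay products.

Two-point QCD sum rules place a $J^P=1/2^-$ state $P_{ccs}^{++}$ with quark content $ccus\bar d$ at 4.20 GeV~\cite{YWC}. Yang and Chen~\cite{YC} treated it as a $\Xi_{cc}\bar K$ molecule. From three-point sum rules they obtained widths of $65\pm16$ MeV into $\Xi_{cc}^{++}\bar K^0$ and $20^{+11}_{-10}$ MeV into $\Omega_{cc}^+\pi^+$. Their sum rules were unstable for the compact states near 4.25 GeV, whose decays were left open. From the absorptive part of a $D_s^{*}\Xi_{cc}$ loop with a form factor they found $\Br(\Xi_{bc}^+\to D^-P_{ccs}^{++})=(4.3^{+2.0}_{-1.5})\times10^{-6}$. This corresponds to a signal of $1.0\times10^{-6}$ in $D^-\Omega_{cc}^+\pi^+$. We know of no other calculation of this production process.

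The same channels have been studied with unitarized chiral amplitudes~\cite{Guo17,Yan}. Wang and Guo~\cite{WG} recently fitted such an amplitude to lattice scattering data~\cite{lattice}. In the isovector channel they report a pole near 4.07 GeV with a width of about 700 MeV. They did not consider an additional narrow state or weak production.

In this work we connect the two approaches. Chiral symmetry makes the conversion $\Xi_{cc}\bar K\to\Omega_{cc}\pi$ nearly maximal at 4.2 GeV, and this controls both decay and production. For the decay we obtain limits on the branching fractions that need no interpolating current and also cover compact states. For the production we identify a triangle singularity that is absent from Ref.~\cite{YC}. We compute its line shape with the dispersive part included, and we derive lower bounds on its rate that are independent of the cutoff.

The general tools are known. The unitarity constraint on a resonance above a background goes back to Refs.~\cite{Watson,McVoy}, and the two-channel inequality used below appears in the theory of optical resonators~\cite{Fan}. The logarithmic triangle amplitude and its visibility in inelastic channels are discussed in Refs.~\cite{Schmid,AA,Aitchison,DSO,GLS}, and triangle singularities in $b\to c\bar cs$ decays in Ref.~\cite{Liu}. We derive the forms that we need. The new results are those for the $ccus\bar d$ system.

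Section~\ref{Sec:amp} sets up the amplitude and derives the limits on the partial widths, which are evaluated in Sec.~\ref{Sec:num}. Section~\ref{Sec:prod} treats the production, and Sec.~\ref{Sec:sum} summarizes the results and their limitations.

\section{Coupled-Channel Amplitude}\label{Sec:amp}

We label $\Xi_{cc}^{++}\bar K^0$ by $j=1$ and $\Omega_{cc}^+\pi^+$ by $j=2$. At total energy $W$ the baryon has mass $m_j$ and energy $E_j$, the meson has energy $\omega_j$, and the momentum is $k_j$. Below the threshold $W_0=m_1+m_K$ we take $k_1=i|k_1|$. We stay below the $\Xi_cD$ threshold at 4.33 GeV and keep only these two $S$-wave channels. The amplitude $f$ is normalized by $S=1+2i\sqrt{k}\,f\sqrt{k}$, with $k=\mathrm{diag}(k_1,k_2)$.

The Weinberg--Tomozawa interaction~\cite{WT} is purely off-diagonal in this sector~\cite{Guo17,WG}:
\begin{equation}\label{Eq:V}
V_0=-\frac1u\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
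u=\frac{32\pi WF_\pi F_K}{(2W-m_1-m_2)\sqrt{(E_1+m_1)(E_2+m_2)}} .
\end{equation}
With a momentum cutoff $\Lambda$, the two-particle loop is $G=\mathrm{diag}(G_1,G_2)$, where
\begin{equation}\label{Eq:G}
G_j=\ell_j+ik_j,\qquad
\ell_j=\frac1\pi\sum_a\left[E_a\,\mathrm{arsinh}\frac{\Lambda}{m_a}
-k_j\,\mathrm{artanh}\frac{k_j\sqrt{\Lambda^2+m_a^2}}{\Lambda E_a}\right].
\end{equation}
The sum runs over the two particles of channel $j$, with masses $m_a$ and on-shell energies $E_a$. Summing the loops gives
\begin{equation}\label{Eq:f0}
f^0=(V_0^{-1}-G)^{-1}=\frac1{\mathcal D}\begin{pmatrix}G_2&-u\\-u&G_1\end{pmatrix},
\qquad \mathcal D=u^2-G_1G_2 .
\end{equation}
Higher-order terms in the kernel only change the three real functions $u$, $\ell_1$ and $\ell_2$. Above $W_0$ the elasticity is
\begin{equation}\label{Eq:eta}
\eta\equiv|S^0_{11}|=\frac{|u^2-G_1^*G_2|}{|\mathcal D|},\qquad
\frac{\eta^2}{1-\eta^2}
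=\frac{(u^2-\ell_1\ell_2-k_1k_2)^2+(\ell_1k_2-\ell_2k_1)^2}{4u^2k_1k_2}.
\end{equation}

As we check in Sec.~\ref{Sec:num}, $f^0$ has no narrow resonance near 4.2 GeV. Such a state must therefore enter as a pole of the kernel, whether it is compact or is bound in heavier channels. We write
\begin{equation}
V=V_0+\frac{hh^T}{m_0-W}.
\end{equation}
Time reversal makes the vertex $h(W)$ real, and we leave it otherwise arbitrary. The solution of $f=V+VGf$ is
\begin{equation}\label{Eq:f}
f=f^0+\frac{\gamma\gamma^T}{m_0-W-\Sigma},\qquad
\gamma=(1-V_0G)^{-1}h=f^0V_0^{-1}h,\qquad \Sigma=h^TG\gamma .
\end{equation}
Since $h=\gamma-V_0G\gamma$ is real, we have $\Sigma=\gamma^\dagger G\gamma-\gamma^\dagger G^\dagger V_0G\gamma$, so that $\mathrm{Im}\,\Sigma=\gamma^\dagger k\gamma$. The partial widths are thus $\Gamma_j=2Zk_j|\gamma_j|^2$ at the resonance mass $W=m_P$, with a common renormalization factor $Z$.

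The vector $(f^0)^{-1}\gamma=V_0^{-1}h$ is real, and $(f^{0*})^{-1}=(f^0)^{-1}+2ik$. Hence $\gamma=(1+2if^0k)\gamma^*$. In terms of $v=\sqrt{k}\,\gamma$ this reads $v=S^0v^*$, and the first component gives
\begin{equation}
\sqrt{1-\eta^2}\,|v_2|=|v_1-S^0_{11}v_1^*| .
\end{equation}
The right side lies between $(1-\eta)|v_1|$ and $(1+\eta)|v_1|$. Squaring, we obtain
\begin{equation}\label{Eq:bound}
\frac{1-\eta}{1+\eta}\le\frac{\Gamma_1}{\Gamma_2}\le\frac{1+\eta}{1-\eta}.
\end{equation}
Both limits are attained. For $\eta<1$, $v_1=0$ forces $v=0$ and hence $h=0$. The real-linear map $h\mapsto v_1$ is therefore onto $\mathbb C$, and $v_1$ can have any phase. No expansion in the width has been made.

If the state belongs to a single flavor multiplet, the ratio is fixed. The exchange of the $u$ and $s$ quarks interchanges the two channels. The sextet, in which $V_0$ is attractive, has $h\propto(1,-1)$, and the repulsive 15-plet has $h\propto(1,1)$. Equations~\eqref{Eq:f0} and \eqref{Eq:f} then give
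\begin{equation}\label{Eq:su3}
\frac{\Gamma_1}{\Gamma_2}=\frac{k_1|u\pm G_2|^2}{k_2|u\pm G_1|^2},
\end{equation}
with the upper sign for the sextet. A chiral derivative coupling multiplies $h_j$ by $(W-m_j)\sqrt{E_j+m_j}/F_j$, where $F_1=F_K$ and $F_2=F_\pi$. These two factors agree to 3\% between 4.15 and 4.30 GeV.

\section{Numerical Analysis}\label{Sec:num}

The inputs are collected in Table~\ref{Tab:in}. We write $R$ for the $D_{s1}^*(2700)$ and $M$ for the $\Xi_{bc}$ mass.

\begin{table}[h]
\caption{Input parameters in GeV~\cite{PDG,Omegacc,Brown,WG}.}\label{Tab:in}
\begin{ruledtabular}
\begin{tabular}{ccccccccccc}
$m_1$&$m_2$&$m_K$&$m_\pi$&$m_D$&$M$&$m_R$&$\Gamma_R$&$F_\pi$&$F_K$&$\Lambda$\\ \hline
3.6216&3.7259&0.4976&0.1396&1.8697&6.943&2.714&0.122&0.0922&0.110&0.76
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Comparison with lattice data}

We take the cutoff from the fit of Ref.~\cite{WG}, and first check that it remains adequate with the leading-order kernel. In the elastic kaon channels the threshold interaction is $\pm1/u_0$, with $u_0=8\pi F_K^2(m_1+m_K)/(m_1m_K)$. The ensembles with $m_\pi\simeq210$ MeV have $m_K=0.491$ GeV and $m_1=3.607$ GeV. These values give $u_0=0.704$ GeV and $\ell=0.431$ GeV, so the scattering lengths are
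\begin{equation}
a_{6}=\frac1{u_0-\ell}=0.72\ \mathrm{fm},\qquad
a_{15}=-\frac1{u_0+\ell}=-0.17\ \mathrm{fm}.
\end{equation}
The lattice finds $0.70(9)$ fm for the sextet, and $-0.136(12)$ and $-0.212(14)$ fm for two members of the 15-plet~\cite{lattice}. The next-to-leading-order fit gives $0.72$ and $-0.17$ fm~\cite{WG}.

In the isovector channel the sum of the eigenphases, $-\arg\mathcal D$, stays between $25^\circ$ and $33^\circ$ from $W_0=4.119$ GeV to 4.30 GeV. A narrow resonance would raise it by about $180^\circ$. Thus $f^0$ contains no such state, in agreement with Ref.~\cite{WG}.

\subsection{Partial widths}

\begin{table}[h]
\caption{The ratio $\Gamma_1/\Gamma_2$ from Eqs.~\eqref{Eq:bound} and \eqref{Eq:su3}. The first six columns are in GeV.}\label{Tab:ratio}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$m_P$&$k_1$&$k_2$&$u$&$\ell_1$&$\ell_2$&$\eta$&any structure&sextet&15-plet\\ \hline
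4.15&0.166&0.380&0.604&0.409&0.255&0.60&0.25--4.0&0.37&1.78\\
4.20&0.274&0.427&0.553&0.369&0.220&0.36&0.47--2.1&0.54&1.73\\
4.25&0.355&0.474&0.510&0.322&0.176&0.23&0.63--1.6&0.64&1.56\\
4.30&0.424&0.520&0.475&0.268&0.124&0.20&0.67--1.5&0.70&1.44
\end{tabular}
\end{ruledtabular}
\end{table}

The results are shown in Table~\ref{Tab:ratio}. At 4.20 GeV the conversion probability $1-\eta^2$ is 87\%, and
\begin{equation}\label{Eq:decay}
0.47\le\frac{\Gamma(P_{ccs}^{++}\to\Xi_{cc}^{++}\bar K^0)}{\Gamma(P_{ccs}^{++}\to\Omega_{cc}^+\pi^+)}\le2.1,
\qquad 32\%\le\Br(P_{ccs}^{++}\to\Omega_{cc}^+\pi^+)\le68\% .
\end{equation}
For a compact state at 4.25 GeV the range narrows to 39\%--61\%. The two multiplets lie near opposite ends of the range, so a measurement of the ratio would distinguish them.

To test the dependence on the background we vary $u$, $\ell_1$ and $\ell_2$ independently by $\pm0.05$ GeV at $m_P=4.20$ GeV. For comparison, the lattice error of $1/a_6$ is 0.04 GeV. The last expression in Eq.~\eqref{Eq:eta} is convex in each of $u^2$, $\ell_1$ and $\ell_2$, so its maximum lies at a corner. The corner $(+,+,-)$ gives the largest value, $\eta=0.47$, for which the range becomes $0.36$--$2.8$. A common shift of all three by $\pm0.15$ GeV, comparable to the spread of the lattice values of $a_{15}$, gives $\eta=0.28$--$0.42$.

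The central ratio 3.3 of Ref.~\cite{YC} requires $\eta\ge0.53$ and lies outside all these ranges. Only the lower part of its error band is compatible with them.

Unitarity does not fix the total width, and we keep it as a parameter. We note that a Yukawa coupling $g$ gives
\begin{equation}
\Gamma_1=\frac{g^2k_1}{8\pi m_P^2}\left[(m_P+m_1)^2-m_K^2\right].
\end{equation}
Equations (19) and (22) of Ref.~\cite{YC} contain $\sqrt\lambda=2m_Pk_j$ in place of $k_j$. That expression, with $g^2=0.45^2$ and masses in GeV, reproduces the quoted 65 MeV. Read as dimensionless Yukawa couplings, the couplings of Ref.~\cite{YC} therefore imply a total width of $85/8.4\simeq10$ MeV. We consider both values below.

\section{Production via Final-State Interaction}\label{Sec:prod}

As in Ref.~\cite{YC}, we use color-allowed factorization and treat the $D^-$ as a spectator after its emission. The $\bar sc$ current then produces $\Xi_{cc}^{++}\bar K^0D^-$, and $\Omega_{cc}^+\pi^+D^-$ arises by rescattering. The same current acts in $B^0\to D^-D^0K^+$, where the largest contribution is~\cite{BaBar,PDG}
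\begin{equation}\label{Eq:BaBar}
\Br(B^0\to D^-R^+)\,\Br(R^+\to D^0K^+)=(7.1\pm1.2)\times10^{-4}.
\end{equation}
We omit the $D_{s2}^*(2573)$, which the current cannot create, and the $D_{s1}^*(2860)$, which is not part of the nominal fit of Ref.~\cite{BaBar}.

\subsection{Triangle amplitude}

Let $E_D$ and $p$ be the energy and momentum of the $D^-$ in the baryon--meson rest frame. The squared $D^-\bar K^0$ mass $q^2$ is linear in the cosine of the kaon angle and ranges between
\begin{equation}
q_\pm^2=q_0^2\pm2pk_1,\qquad q_0^2=m_D^2+m_K^2+2E_D\omega_1 .
\end{equation}
For each spin state, the tree amplitude averaged over the azimuth is $N(W)/(\mu_R^2-q^2)$ plus a regular part. Here $\mu_R^2=m_R^2-im_R\Gamma_R$, and $N$ is given in Appendix~\ref{Apx}. Averaging over $q^2$ gives the $S$-wave projection
\begin{equation}\label{Eq:L}
B=\frac{N}{4pk_1}\left[L(k_1)-L(-k_1)\right]+B_{\rm reg},\qquad
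L(k_1)=\ln\frac{2p\Lambda}{q_0^2+2pk_1-\mu_R^2}.
\end{equation}

The branch points occur where the resonance band meets the boundary of the Dalitz plot,
\begin{equation}\label{Eq:spm}
W_\pm^2=m_1^2+m_K^2+2\left(E_\Xi^*E_K^*\pm p_\Xi^*p_K^*\right).
\end{equation}
The starred quantities refer to the $R$ rest frame. For real $m_R$ we have $p_K^*=0.573$ GeV and $p_\Xi^*=3.601$ GeV, which give $W_+=5.02$ GeV and $W_-=W_0+2.5$ MeV. With the width included, the nearby singularity of $L$ lies at
\begin{equation}\label{Eq:k0}
k_1=(49-55i)\ \mathrm{MeV},\qquad W-W_0\simeq(-1-6i)\ \mathrm{MeV}.
\end{equation}
The lattice error of 43 MeV on $M$ moves this value of $k_1$ by about 13 MeV, so the coincidence with the threshold is stable.

For the $D_s^*$ used in Ref.~\cite{YC}, Eq.~\eqref{Eq:spm} gives $W=(4.23\pm0.60i)$ GeV. The $D_{s0}^*(2317)$ gives $(4.39\pm0.23i)$ GeV, and the $D\bar K$ threshold gives 4.42 GeV. These points are at least 0.3 GeV from $W_0$, and we include the corresponding terms in $B_{\rm reg}$.

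We write the full $S$-wave amplitudes as
\begin{equation}\label{Eq:M}
\mathcal M_j=B\,\delta_{j1}+\sum_lf_{jl}\Phi_l ,
\end{equation}
where $\Phi_l$ has only the unitarity cuts near $W_0$ on the physical sheet. Unitarity requires $f^{-1}\mathcal M$ to be continuous across these cuts. Since $\mathrm{disc}\,f^{-1}=-2ik$, this means
\begin{equation}
\mathrm{disc}\,\Phi_1=2ik_1B,\qquad \mathrm{disc}\,\Phi_2=0 .
\end{equation}
By Eq.~\eqref{Eq:L}, the function $iNL(k_1)/2p+ik_1B_{\rm reg}$ has exactly the first discontinuity. By Eq.~\eqref{Eq:k0}, it has no nearby singularity on the physical sheet $\mathrm{Im}\,k_1>0$. It therefore differs from $\Phi_1$ by a function analytic at $W_0$, and $\Phi_2$ is analytic there as well.

We first take $f=f^0$, with no pentaquark pole. Using $f^0_{22}=-f^0_{21}(\ell_1+ik_1)/u$, we find
\begin{equation}\label{Eq:M2}
\mathcal M_2=\frac{iN}{2p}\,f^0_{21}\left[L(k_1)+\alpha+\beta k_1\right],
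\end{equation}
where $\alpha$ and $\beta$ are analytic at $W_0$. The function $\alpha$ is the counterterm of the triangle loop. It absorbs the dependence on vertex form factors, and a change of $\Lambda$ in $L$ shifts it by a real constant. The regular tree terms and direct $\Omega_{cc}\pi$ production contribute to both $\alpha$ and $\beta$. None of these changes the coefficient of $L$.

It remains to fix this coefficient. The Dalitz distribution is $d\Gamma=\overline{|\mathcal A|^2}\,dW^2dq^2/(256\pi^3M^3)$, where the bar denotes the spin average. An $S$-wave amplitude thus gives
\begin{equation}
\frac{d\Gamma_j}{dW}=\frac{Wp\,k_j}{32\pi^3M^3}\,\overline{|\mathcal M_j|^2}.
\end{equation}
At $W=W_-$ all momenta are collinear, so only the longitudinal $R$ contributes. Along the band its amplitude is $N(W_-)\cos\theta_K/(\mu_R^2-q^2)$, with $\theta_K$ the helicity angle. In the narrow-width approximation, the branching ratio of the longitudinal chain $\Xi_{bc}^+\to\Xi_{cc}^{++}R^-\to\Xi_{cc}^{++}D^-\bar K^0$ is
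\begin{equation}
\mathcal B_L=\frac{\tau\,\overline{|N(W_-)|^2}}{256\pi^3M^3}\,
\frac{4p_\Xi^*p_K^*}{3}\,\frac{\pi}{m_R\Gamma_R},
\end{equation}
where $\tau$ is the $\Xi_{bc}^+$ lifetime. Eliminating $N(W_-)$, we arrive at
\begin{equation}\label{Eq:rate}
\frac{d\Br(\Xi_{bc}^+\to D^-\Omega_{cc}^+\pi^+)}{dW}
=\mathcal N\,k_2|f^0_{21}|^2\,|L+\alpha+\beta k_1|^2,\qquad
\mathcal N=\frac{3m_R\Gamma_RW\,n(W)}{2\pi p_\Xi^*p_K^*\,p}\,\mathcal B_L ,
\end{equation}
with $n(W)=\overline{|N(W)|^2}/\overline{|N(W_-)|^2}$. Higher partial waves can only add to this rate.

In Appendix~\ref{Apx} we obtain from Eq.~\eqref{Eq:BaBar}
\begin{equation}\label{Eq:BL}
\mathcal B_L=(3.8\pm0.6)\times10^{-4}\ \frac{\tau}{0.24\ \mathrm{ps}} .
\end{equation}
We use the baryon form factors of Ref.~\cite{YC} and the lifetime 0.24 ps implied by its numbers, so that the rates can be compared directly.

\subsection{Branching ratios}

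\begin{table}[h]
\caption{Ingredients of Eq.~\eqref{Eq:rate}, and the spectrum for $\alpha=\beta=0$. The weights $\Delta W$ are those of Simpson's rule in $|k_1|$ on each side of the threshold, including the Jacobian $|k_1|W/(E_1\omega_1)$.}\label{Tab:prod}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$k_1$&$W$&$k_2|f^0_{21}|^2$&$\mathcal N/\mathcal B_L$&$L$&$d\Br/dW$&$\Delta W$\\
(GeV)&(GeV)&(GeV$^{-1}$)&&&($10^{-4}$ GeV$^{-1}$)&(MeV)\\ \hline
$0.300i$&4.006&0.404&0.1349&$0.702-1.918i$&0.86&21.0\\
$0.225i$&4.058&0.713&0.1252&$0.944-1.884i$&1.51&56.9\\
$0.150i$&4.093&1.005&0.1186&$1.247-1.882i$&2.31&17.9\\
$0.075i$&4.113&1.221&0.1148&$1.664-1.947i$&3.50&17.3\\
$0$     &4.119&1.327&0.1135&$2.297-2.257i$&5.94&0\\
$0.075$ &4.126&1.125&0.1123&$2.428-1.089i$&3.40&17.0\\
$0.150$ &4.144&0.990&0.1086&$1.739-0.469i$&1.33&16.5\\
$0.225$ &4.175&0.873&0.1026&$1.223-0.280i$&0.54&47.4\\
$0.300$ &4.215&0.755&0.0944&$0.853-0.198i$&0.21&15.0
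\end{tabular}
\end{ruledtabular}
\end{table}

The spectrum in Table~\ref{Tab:prod} peaks at the $\Xi_{cc}\bar K$ threshold, with a full width at half maximum of about 20 MeV. We denote by $\mathcal B_{\Omega\pi}$ the integral of Eq.~\eqref{Eq:rate} over $4.006<W<4.215$ GeV. At leading order in the threshold expansion, $\alpha$ and $\beta$ are complex constants.

Let $\langle\cdots\rangle$ be the average with weight $\mathcal Nk_2|f^0_{21}|^2dW$. From Table~\ref{Tab:prod}, the total weight is $0.0200\,\mathcal B_L=7.6\times10^{-6}$, and
\begin{equation}
\begin{aligned}
\langle L\rangle&=1.334-1.253i,&
\langle k_1\rangle&=(0.0850+0.0993i)\ \mathrm{GeV},\\
\sigma_L^2=\langle|\delta L|^2\rangle&=0.777,&
\sigma_k^2=\langle|\delta k_1|^2\rangle&=0.0221\ \mathrm{GeV}^2,\\
C=\langle\delta k_1^*\,\delta L\rangle&=(-0.0626+0.1065i)\ \mathrm{GeV},&&
\end{aligned}
\end{equation}
where $\delta X=X-\langle X\rangle$. Completing the squares in $\alpha$ and $\beta$ gives
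\begin{equation}\label{Eq:square}
\mathcal B_{\Omega\pi}=7.6\times10^{-6}\left[\,
\big|\langle L\rangle+\alpha+\beta\langle k_1\rangle\big|^2
+\sigma_k^2|\beta-\beta_*|^2+\sigma_L^2-\frac{|C|^2}{\sigma_k^2}\right].
\end{equation}
Here $\beta_*=-C/\sigma_k^2=(2.8-4.8i)$ GeV$^{-1}$ and $\sigma_L^2-|C|^2/\sigma_k^2=0.087$. The quadrature error is a few percent.

Setting $\alpha=\beta=0$ gives the long-distance estimate
\begin{equation}\label{Eq:est}
\mathcal B_{\Omega\pi}=(3.1^{+1.8}_{-0.7})\times10^{-5},
\end{equation}
where the error corresponds to varying the cutoff in $L$ from 0.5 to 1.5 GeV. About half of this rate lies within 25 MeV of the threshold. Dropping nonnegative terms in Eq.~\eqref{Eq:square}, we obtain the lower bounds
\begin{equation}\label{Eq:floors}
\mathcal B_{\Omega\pi}\ge
\begin{cases}
1.8\times10^{-5}, & \text{any cutoff ($\alpha$ real, $\beta=0$)},\\
5.9\times10^{-6}, & \text{any complex $\alpha$, with $\beta=0$},\\
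6.6\times10^{-7}, & \text{any complex $\alpha$ and $\beta$}.
\end{cases}
\end{equation}
The estimate \eqref{Eq:est} is thirty times the $\Omega_{cc}\pi$ signal of Ref.~\cite{YC}. Even with the most destructive $\alpha$, the rate exceeds that signal whenever $|\beta|\le4$ GeV$^{-1}$. The natural scale of $\beta$ is $1/u\simeq1.6$ GeV$^{-1}$.

All these numbers scale with $\mathcal B_L$. They also depend on $k_2|f^0_{21}|^2$, which at threshold is the imaginary part of the $\Xi_{cc}\bar K$ scattering length, 0.26 fm. The independent variations of Sec.~\ref{Sec:num} change this value by $-27\%$ to $+40\%$. If higher terms of the threshold expansion add to $\alpha+\beta k_1$ a function of root-mean-square size $\epsilon$, the triangle inequality shows that the square root of the bracket in Eq.~\eqref{Eq:square} falls by at most $\epsilon$. For the three bounds these square roots are 1.53, 0.88 and 0.30, so the last is the most sensitive.

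Finally we restore the pentaquark pole by inserting Eq.~\eqref{Eq:f} into Eq.~\eqref{Eq:M}. Near $m_P$ the resonant term is
\begin{equation}
\mathcal M_j^P=\frac{iN}{2p}\,\frac{Z\gamma_j\gamma_1\,(L+\alpha_P)}{m_P-W-i\Gamma/2},
\end{equation}
where $\Gamma=\Gamma_1+\Gamma_2$ and $\alpha_P$ collects the remaining contributions, including direct production. Summing over $j$ and integrating over $W$ in the narrow-width approximation gives
\begin{equation}\label{Eq:P}
\Br(\Xi_{bc}^+\to D^-P_{ccs}^{++})=\frac{\pi\mathcal N\,\Gamma_1}{2k_1}|L+\alpha_P|^2
=2.1\times10^{-7}\,\frac{\Gamma_1}{\mathrm{MeV}}\,|0.97-0.22i+\alpha_P|^2 ,
\end{equation}
where the numbers refer to $m_P=4.20$ GeV. With $\alpha_P=0$ and the limits \eqref{Eq:decay}, this is $(6\text{--}12)\times10^{-6}$ for $\Gamma=85$ MeV and $(0.7\text{--}1.4)\times10^{-6}$ for $\Gamma=10$ MeV. These values are only estimates, because $\alpha_P$ can cancel $L$ at a single energy. In both cases the pentaquark yield is smaller than the rate \eqref{Eq:est}.

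\section{Summary}\label{Sec:sum}

We have described the decay and production of $P_{ccs}^{++}$ with one unitary amplitude that agrees with the lattice-constrained scattering lengths. For a state at 4.20 GeV, the ratio $\Gamma(\Xi_{cc}\bar K)/\Gamma(\Omega_{cc}\pi)$ lies between 0.47 and 2.1 for any internal structure. It equals 0.54 for a flavor sextet, which makes $\Omega_{cc}\pi$ the leading mode. For a compact state at 4.25 GeV the range is 0.63--1.6.

In $\Xi_{bc}^+\to D^-\Omega_{cc}^+\pi^+$, the $D_{s1}^*(2700)$ places a triangle singularity at the $\Xi_{cc}\bar K$ threshold. We estimate a branching ratio of $3\times10^{-5}$ around the resulting peak, with the lower bounds \eqref{Eq:floors}. A narrow $\Omega_{cc}^+\pi^+$ structure at 4.12 GeV is therefore expected in this decay, and it would not by itself establish a pentaquark. A search for the pole should include Eq.~\eqref{Eq:M2} as a coherent background.

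These results assume two-channel unitarity. The production rates also assume factorization, and the bounds hold at leading order in the threshold expansion. We have not determined the total width of the pentaquark, and we have no lower bound on its own production rate \eqref{Eq:P}.

\appendix
\section{Weak vertex}\label{Apx}

In factorization, the longitudinal rate for emitting $R$ from a parent of mass $m$ is proportional to $p_RH^2/m^2$. Here $p_R$ is the $R$ momentum and $H/m_R$ is the helicity-zero matrix element of the $b\to c$ current. The CKM factors, the coefficient $a_1$, the $R$ decay constant and, by isospin, the $R\to DK$ branching ratio are common to the baryon and meson decays.

With $Q_\pm=(M\pm m_1)^2-m_R^2$, the spin-averaged baryon factor is $H^2=H_V^2+H_A^2$, where
\begin{equation}
H_V=\sqrt{Q_-}\left[(M+m_1)f_1-\frac{m_R^2}{M}f_2\right],\qquad
H_A=\sqrt{Q_+}\left[(M-m_1)g_1+\frac{m_R^2}{M}g_2\right].
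\end{equation}
The form factors of Ref.~\cite{WYZ}, as tabulated in Ref.~\cite{YC}, are $(f_1,f_2,g_1,g_2)=(0.800,-0.355,0.755,-0.068)$ at $q^2=m_R^2$. Thus $H_V=16.9$ GeV$^2$ and $H_A=24.9$ GeV$^2$, with $p_R=1.408$ GeV. For the meson, $p_R'=1.293$ GeV and $H_B=2m_Bp_R'f_+(m_R^2)=12.97$ GeV$^2$, using the $B\to D$ form factor $f_+(m_R^2)=0.95$~\cite{MILC}. The ratio of the widths is
\begin{equation}
\frac{p_R(H_V^2+H_A^2)/M^2}{p_R'H_B^2/m_B^2}=3.38 .
\end{equation}
Multiplying by Eq.~\eqref{Eq:BaBar} and by $\tau/\tau_{B^0}$, with $\tau_{B^0}=1.517$ ps, gives Eq.~\eqref{Eq:BL}.

For the energy dependence $n(W)$ we drop $f_2$ and $g_2$, which contribute about 4\% to $H_V$ and 3\% to $H_A$. We also evaluate the numerator at the real point $q^2=m_R^2$. Let $P$ and $p'$ be the $\Xi_{bc}$ and $\Xi_{cc}$ momenta, $U$ and $U'$ their spinors, and $q=P-p'$. The $R$ propagator turns the decay vertex into $e=2p_D-\zeta q$, with $\zeta=1+(m_D^2-m_K^2)/m_R^2$. In the $\Xi_{cc}\bar K$ rest frame $\slashed p_D=\slashed P-W\gamma^0$, so the Dirac equation gives
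\begin{equation}
\bar U'\slashed eU=X\,\bar U'U-2W\,U'^\dagger U,\qquad
\bar U'\slashed e\gamma_5U=Y\,\bar U'\gamma_5U-2W\,U'^\dagger\gamma_5U ,
\end{equation}
where $X=2M-\zeta(M-m_1)$ and $Y=\zeta(M+m_1)-2M$.

Take the $z$ axis along the $D^-$ momentum. The azimuthal average removes the transverse part of $\mathbf p'$ and leaves $p_z'=(m_R^2-q_0^2)/2p$. With $r_\pm=\sqrt{W+E_D\pm M}$ and $r=\sqrt{E_1+m_1}$, the two structures become $N_V$ and $-\sigma_zN_A$, where
\begin{equation}
N_V=(X-2W)\,r_+r-(X+2W)\frac{r_-p_z'}{r},\qquad
N_A=(2W-Y)\,r_-r+(2W+Y)\frac{r_+p_z'}{r}.
\end{equation}
Hence $N\propto f_1N_V+g_1\sigma_zN_A$, which is analytic at $W_0$.

At $W_-$ we find $N_V=8.535$ GeV$^2$ and $N_A=14.31$ GeV$^2$. These agree with the helicity expressions $2p_K^*\sqrt{Q_\mp}\,(M\pm m_1)/m_R$. Weighting by $H_V^2$ and $H_A^2$ gives
\begin{equation}
n(W)=0.316\,\frac{N_V^2(W)}{N_V^2(W_-)}+0.684\,\frac{N_A^2(W)}{N_A^2(W_-)}
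\simeq\left[1-1.37\,\frac{W-W_-}{\mathrm{GeV}}\right]^2 .
\end{equation}
The two structures add incoherently, and each may have its own $\alpha$ and $\beta$. Their shapes differ from $n(W)$ by less than 14\% in the window. The differences cancel at first order in the sum, so minimizing them separately lowers Eq.~\eqref{Eq:floors} by less than 2\%.

\end{document}
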